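\documentclass[a4paper,12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tha}{Theorem A}

\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\HK}{H^1_{\mathcal K}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\title[Infinitely many spectral gaps]
{Rudin--de Leeuw type theorems for functions\\
with infinitely many spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

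\begin{document}

\begin{abstract}
Let $\HK$ consist of the $H^1$ functions whose Fourier coefficients vanish on a set $\K$ of nonnegative integers. For finite $\K$, Dyakonov described the extreme points of the unit ball of $\HK$ by a rank condition on a finite matrix. We extend this to every $\K$ whose complement differs from an arithmetic progression by finitely many elements, and we prove a similar criterion when the complement is a $\Lambda(p)$ set with $p>2$. We also find all sets $\K$ for which the inner factors of the extreme points must be finite Blaschke products. Finally, in response to a question of Dyakonov, we show that if $\K$ is infinite and lacunary, then every inner function, multiplied by a suitable power of $z$, is the inner factor of an extreme point.
\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\D$ for the open unit disk and $\T$ for its boundary. Integrals over $\T$, the norms $\|\cdot\|_p$ and the Fourier coefficients $\wh f(k)$ refer to normalized arc length, and $\spec f:=\{k\in\Z:\wh f(k)\ne0\}$. The Hardy space $H^1$ is made up of the integrable functions with spectrum in $\Z_+:=\{0,1,\dots\}$. Each of its non-null elements factors as $f=IF$, with $I$ inner and $F$ outer; see \cite{G} for this and other standard facts. Given $\K\subset\Z_+$, we put
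$$E:=\Z_+\setminus\K,\qquad \HK:=\{f\in H^1:\spec f\subset E\}.$$
Our subject is the set of extreme points of $\ball(\HK)$, the closed unit ball of $\HK$ in the $L^1$ norm. We call these functions simply \emph{extreme}.

For $\K=\emptyset$, de Leeuw and Rudin \cite{dLR} identified the extreme functions as the outer functions of norm $1$. Dyakonov \cite{D1,D2} settled the case of finite $\K$. His answer involves a matrix, which we define here in the greater generality needed later.

Let $\nu\ge1$ be an integer, and let $J$ be a finite Blaschke product, with zeros $a_1,\dots,a_m$, such that $J(z^\nu)$ divides the inner factor of $f$. The function
$$F_0(z):=f(z)\prod_{j=1}^m(z^\nu-a_j)^{-1}(1-\ov a_jz^\nu)^{-1}$$
is then in $H^1$, and we set
$$C^\pm_{k,l}:=\wh F_0\bigl(k+\nu(l-m)\bigr)\pm\wh F_0\bigl(k-\nu(l+m)\bigr).$$
For $S\subset\Z_+$, form the matrices $C^+=(C^+_{k,l})_{k\in S,\,0\le l\le m}$ and $C^-=(C^-_{k,l})_{k\in S,\,1\le l\le m}$, and let
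$$\mathfrak M_S(f,J,\nu):=
\begin{pmatrix}\re C^+&\im C^-\\ \im C^+&-\re C^-\end{pmatrix}.$$
This real matrix has $2m+1$ columns, and two rows for each element of $S$.

\begin{tha}[Dyakonov]
Let $\K$ be a finite set of positive integers. A unit-norm function $f=IF\in\HK$ is extreme if and only if $I$ is a finite Blaschke product of degree $m\le\#\K$ and $\rank\mathfrak M_\K(f,I,1)=2m$.
\end{tha}

The opposite case, in which $E$ is finite, was treated in \cite{D3}. The problem of what happens when both $\K$ and $E$ are infinite was raised in \cite{D4}, and it is this problem that we take up.

Suppose first that $E$ eventually coincides with an arithmetic progression. That is, there are integers $0\le r<n\le d$ such that
\begin{equation}\label{eq:prog}
\text{for }k>d,\qquad k\in E\iff k\equiv r\pmod n.
\end{equation}
The part of $E$ in $[0,d]$ is arbitrary, so frequencies may be added to the progression as well as removed from it. Removal alone can be handled by Theorem A and a change of variable. Added frequencies destroy the rotational symmetry and lead to different behavior.

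For $\nu\ge1$, decompose a non-null $f\in H^1$ as
\begin{equation}\label{eq:dec}
f(z)=\sum_{s=0}^{\nu-1}z^sf_s(z^\nu),\qquad f_s\in H^1,
\end{equation}
and let $J_\nu$ be the greatest common inner divisor of the non-null $f_s$. In particular, $J_1=I$. The \emph{degree} of a rational function is the larger of the degrees of its numerator and denominator, in lowest terms.

\begin{thm}\label{thm:prog}
Assume \eqref{eq:prog}, and put $S:=\K\cap[0,45d]$. Given $f\in\HK$ with $\|f\|_1=1$, let $\nu=1$ if $f$ is a rational function of degree at most $11d$, and let $\nu=n$ otherwise. Then $f$ is extreme if and only if
\par{\rm(a)} $J_\nu$ is a finite Blaschke product, of degree $m\le\#S$, and
\par{\rm(b)} the finite matrix $\mathfrak M_S(f,J_\nu,\nu)$ has rank $2m$.
\end{thm}

Theorem A is the case $n=1$. We have not tried to optimize the constants $11$ and $45$. When a single frequency is added, the answer can be given in closed form.

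\begin{cor}\label{cor:one}
Let $E=n\Z_+\cup\{k\}$, where $n\ge2$ and $k$ is a positive integer not divisible by $n$. Let $f\in\HK$ and $\|f\|_1=1$. If $\wh f(k)=0$, then $f$ is extreme if and only if it is outer. If $\wh f(k)\ne0$, then $f$ fails to be extreme if and only if $n$ divides $2k$ and $\ov z^kf/\wh f(k)$ is a real trigonometric polynomial with at most $k$ zeros on $\T$, counting multiplicities.
\end{cor}

For example, if $E=\{0,1,2,4,6,8,\dots\}$, then all unit-norm functions with $\wh f(1)\ne0$ are extreme, except those of the form $c(z-a)(1-\ov az)$ with $a\in\D$. The exceptions have $J_2=1$, so rational functions do need separate treatment in Theorem \ref{thm:prog}.

We turn next to sparse spectra. For a nonempty set $\Gamma\subset\Z$, let $c_p(\Gamma)$ be the supremum of $\|\ph\|_p/\|\ph\|_2$ over the non-null trigonometric polynomials with spectrum in $\Gamma$. We call $\Gamma$ \emph{thin} if $c_p(\Gamma)<\infty$ for some $p>2$, that is, if it is a $\Lambda(p)$ set in the sense of Rudin \cite{R} for some $p>2$. All Sidon sets are thin, and in particular so are finite unions of Hadamard lacunary sets.

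Suppose $E$ is thin, $f\in\HK$ is non-null, and $L\ge1$. Cut the Taylor series of $f$ wherever two consecutive elements of $\spec f$ differ by more than $L$. The pieces are polynomials, since thin sets have arbitrarily long gaps. We call them the \emph{$L$-blocks} of $f$, and we write $B_L$ for their greatest common inner divisor.

\begin{thm}\label{thm:thin}
Let $E$ be thin, and let $f\in\HK$ with $\|f\|_1=1$. For all large $L$, the functions $B_L$ coincide (up to unimodular constants) with one finite Blaschke product $B$, and $f$ is extreme if and only if
$$\rank\mathfrak M_\K(f,B,1)=2\deg B.$$
If, in addition, the gaps between consecutive elements of $E$ tend to infinity, then $f$ is extreme whenever it is not a polynomial.
\end{thm}

This covers the Hadamard lacunary spectra, whose study was proposed in \cite{D4}.

Theorem A says that, for finite $\K$, the extreme functions are nearly outer. Our third result, which assumes nothing about $\K$ beyond $\dim\HK=\infty$, determines exactly how far this phenomenon extends.

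\begin{thm}\label{thm:dich}
Let $E$ be infinite.
\par{\rm(i)} If $E$ is an arithmetic progression with finitely many terms (possibly none) deleted, then the inner factor of every extreme function is a finite Blaschke product.
\par{\rm(ii)} In all other cases, the extreme functions that have infinitely many zeros in $\D$ are dense in the unit sphere of $\HK$.
\end{thm}

In \cite[Question 3]{D4}, Dyakonov asked what can be said about the inner factors of extreme functions when $\K$ is infinite but sparse, specifically when $\K=\{2^j\}$ or $\K=\{2^{2^j}\}$. He suggested that these factors should remain tame in some sense. In fact, their zeros in $\D\setminus\{0\}$ and their singular measures are completely unrestricted.

\begin{thm}\label{thm:any}
Let $\K$ be an infinite thin set. For every inner function $I$ there is an $N\in\Z_+$ such that $z^NI$ is the inner factor of an extreme function. More precisely, there is a $\delta=\delta(\K)>0$ such that this holds whenever, for some $L\in\Z_+$,
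\begin{equation}\label{eq:NL}
\sum_{k>L}|\wh I(k)|^2<\delta^2\qquad\text{and}\qquad\K\cap[N,N+L]=\emptyset.
\end{equation}
\end{thm}

If $0\notin\K$, we may take $N=L=0$ as soon as $|I(0)|$ is close enough to $1$. We do not know whether $N=0$ is then possible for every $I$ with $I(0)\ne0$. Nor do we obtain an explicit extreme point criterion for arbitrary $\K$.

Extreme points have also been determined in Toeplitz kernels \cite{D5} and, recently, in quotients of Hardy spaces \cite{D6} and in certain shift-invariant spaces on the line \cite{HUZZ}. The closest predecessors of this paper are, however, \cite{D1,D2,D3}, from which we take the passage from rational multipliers to a rank condition. Our main task in Theorems \ref{thm:prog} and \ref{thm:thin} is to reduce matters to rational multipliers even though the inner factor of $f$ need not be rational. For thin spectra, this reduction is akin to the theorems of Douglas, Shapiro and Shields \cite{DSS} and Aleksandrov \cite{A} on lacunary series and pseudocontinuation; see also \cite{C} for vector-valued series. We borrow from that subject the use of normalized tails, and we combine it with a localization argument of Lindner and Seidel \cite{LS}.

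Section 2 contains four lemmas. Theorem \ref{thm:prog} and its corollary are proved in Section 3, Theorem \ref{thm:thin} in Section 4, and the last two theorems in Section 5.

\section{Preliminaries}

Let $L^\infty_\R$ denote the real-valued bounded functions on $\T$. For $f\in\HK$ and an inner function $J$, we consider the real vector spaces
$$\V(f):=\{h\in L^\infty_\R:fh\in\HK\},\qquad
\mathcal R(J):=\{\eta\in L^\infty_\R:J\eta\in H^\infty\}.$$
Both contain the constants.

\begin{lem}\label{lem:crit}
{\rm(i)} A unit-norm function $f\in\HK$ is extreme if and only if $\V(f)=\R$.
\par{\rm(ii)} Let $J$ be the greatest common inner divisor of a family of non-null functions $f_\alpha\in H^1$. If $\eta\in L^\infty_\R$ and $\eta f_\alpha\in H^1$ for all $\alpha$, then $\eta\in\mathcal R(J)$.
\end{lem}

\begin{proof}
Part (i) is well known; a proof is in \cite[Lemma 2.1]{D2}. For (ii), let $I_\alpha$ be the inner factor of $f_\alpha$. Then $\eta I_\alpha$ is bounded and lies in the Smirnov class, hence in $H^\infty$. The closed shift-invariant subspace $\{\psi\in H^2:\eta\psi\in H^2\}$ thus contains every $I_\alpha$. By Beurling's theorem it contains $J$.
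\end{proof}

The first part of the next lemma is Dyakonov's computation \cite{D1}, with $z^\nu$ in place of $z$.

\begin{lem}\label{lem:rank}
{\rm(i)} Let $J$ be a finite Blaschke product with zeros $a_1,\dots,a_m$, and put $u_0(z):=\prod_j(z-a_j)(1-\ov a_jz)$. Each $\eta\in\mathcal R(J)$ equals $u/u_0$ for a polynomial $u$ of degree at most $2m$. If $J(z^\nu)$ divides the inner factor of $f$, then those $\eta\in\mathcal R(J)$ for which the Fourier coefficients of $f(z)\eta(z^\nu)$ vanish on $S$ form a space of dimension $2m+1-\rank\mathfrak M_S(f,J,\nu)$.
\par{\rm(ii)} If $J$ is inner but not a finite Blaschke product, then $\dim\mathcal R(J)=\infty$.
\end{lem}

\begin{proof}
(i) We have $\ov z^mu_0>0$ on $\T$, and $u_0/J$ is invertible in $H^\infty$. So $\eta\in\mathcal R(J)$ if and only if $u:=u_0\eta$ is in $H^\infty$ and $\ov z^mu$ is real. This means that
$$\ov z^mu=2\alpha_0+\sum_{l=1}^m\left[(\alpha_l+i\beta_l)z^l+(\alpha_l-i\beta_l)\ov z^l\right]$$
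with real $\alpha_l,\beta_l$. The $k$th coefficient of the $H^1$ function $f(z)\eta(z^\nu)=F_0(z)u(z^\nu)$ is
$$\sum_{l=0}^m\alpha_lC^+_{k,l}-i\sum_{l=1}^m\beta_lC^-_{k,l}.$$
These numbers vanish for all $k\in S$ exactly when $(\alpha_0,\dots,\alpha_m,\beta_1,\dots,\beta_m)$ is in the kernel of $\mathfrak M_S(f,J,\nu)$.

(ii) The reproducing kernels $K_a=(1-\ov{J(a)}J)/(1-\ov az)$, $a\in\D$, span a dense subspace of the infinite-dimensional space $H^2\ominus JH^2$. Since $J\ov{K_a}=z(J-J(a))/(z-a)\in H^\infty$, we have $\re K_a\in\mathcal R(J)$. It remains to note that the map $\psi\mapsto\re\psi$ has one-dimensional kernel in $H^\infty$.
\end{proof}

\begin{lem}\label{lem:inner}
Let $\theta$ be inner, $b$ a finite Blaschke product, and $D$ a continuous function on $\T$ with at most $N$ zeros, where $N\ge1$. If $|\theta-b|\ge|D|$ a.e.\ on $\T$, then $\theta$ is a finite Blaschke product and $\deg\theta\le\deg b+N$.
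\end{lem}

\begin{proof}
Let $Z\subset\T$ be a set of $N$ points containing the zeros of $D$, and let $\zeta\in\T\setminus Z$. For some $\eps>0$ we have $\re(\ov{b(\zeta)}\theta)\le1-\eps$ a.e.\ on an arc around $\zeta$. By the Poisson formula, $b(\zeta)$ is not a cluster value of $\theta$ at $\zeta$. Now an inner function either continues analytically across a given boundary point or has the whole closed disk as its cluster set there \cite[Chapter II, Section 6]{G}. Hence $\theta$ is analytic on $\T\setminus Z$.

On each of the $N$ arcs of $\T\setminus Z$, the unimodular function $\theta/b$ is smooth and omits the value $1$. Its argument, whose derivative is $|\theta'|-|b'|$, therefore changes by less than $2\pi$ along any compact subarc. It follows that $\int_\T|\theta'|\le\deg b+N$. On the other hand, if $\{z_j\}$ are the zeros of $\theta$ and $\sigma$ is its singular measure, then
$$|\theta'(\zeta)|=\sum_j\frac{1-|z_j|^2}{|\zeta-z_j|^2}
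+2\int_\T\frac{d\sigma(\xi)}{|\zeta-\xi|^2},\qquad\zeta\in\T\setminus Z.$$
Each term of the sum has mean $1$, and the last term has infinite mean unless $\sigma=0$. The lemma follows.
\end{proof}

We call $\Gamma'\subset\Z$ a \emph{limit set} of $\Gamma\subset\Z$ if there are integers $t_j$, with $|t_j|\to\infty$, such that the indicator functions of $\Gamma-t_j$ converge pointwise to that of $\Gamma'$. Part (i) below is a form of the known fact that thin sets contain no parallelepipeds of large dimension; cf.\ \cite{FP}.

\begin{lem}\label{lem:thin}
Suppose $p>2$ and $c_p(\Gamma)<\infty$. Put $\rho:=\|1+z\|_p/\|1+z\|_2>1$.
\par{\rm(i)} Every nonempty limit set $\Gamma'$ of $\Gamma$ satisfies $1\le c_p(\Gamma')\le c_p(\Gamma)/\rho$.
\par{\rm(ii)} If $\Gamma$ is infinite, then it has a finite nonempty limit set.
\par{\rm(iii)} For each $M$ there is an $L$ such that any $L$ consecutive integers include $M$ consecutive integers outside $\Gamma$.
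\end{lem}

\begin{proof}
(i) Let $\ph$ be a trigonometric polynomial with spectrum in $\Gamma'$. For large $i$ and $j$, the spectrum of $(z^{t_i}+z^{t_j})\ph$ lies in $\Gamma$. Fix $j$ and let $i\to\infty$. By Fej\'er's lemma, the $L^s$ norm of this function tends to $\|1+z\|_s\|\ph\|_s$. Use this with $s=p$ and $s=2$.

(ii) An infinite set has a nonempty limit set: choose the $t_j$ in the set and pass to a subsequence. By (i), this operation can be repeated only finitely many times, so it leads to a finite nonempty set. A diagonal argument shows that a limit set of a limit set of $\Gamma$ is a limit set of $\Gamma$.

(iii) By \cite[Theorem 3.5]{R}, any $L$ consecutive integers include at most $CL^{2/p}$ elements of $\Gamma$, with $C$ depending only on $p$ and $c_p(\Gamma)$. As $2/p<1$, this suffices.
\end{proof}

We shall also use the following consequence of H\"older's inequality: on polynomials with spectrum in a fixed thin set, $\|\cdot\|_s$ is equivalent to $\|\cdot\|_2$ for each $0<s<2$. Passing to Fej\'er means, one sees that integrable functions with thin spectrum belong to $L^2$.

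\section{Proofs of Theorem \ref{thm:prog} and Corollary \ref{cor:one}}

Put $\om:=e^{2\pi i/n}$. The proof of the theorem takes three steps, of which the first is the essential one.

\smallskip{\it Step 1.} Let $h\in\V(f)$ and $h_1(z):=h(\om z)$. We claim that \emph{if $h_1\ne h$, then $f$ is rational of degree at most $11d$.}

Write $g:=fh$. By \eqref{eq:prog}, the functions
\begin{equation}\label{eq:PQ}
P(z):=\ov\om^{\,r}f(\om z)-f(z),\qquad Q(z):=\ov\om^{\,r}g(\om z)-g(z)
\end{equation}
are polynomials of degree at most $d$. On $\T$ we have $g+Q=h_1(f+P)$, whence
\begin{equation}\label{eq:diff}
(h_1-h)(f+P)=Q-hP.
\end{equation}
Both $g\ov f$ and $(g+Q)\ov{(f+P)}$ are real, and so is their difference $g\ov P+Q\ov f+Q\ov P$. Subtracting $2\re(Q\ov f)$, we find that
\begin{equation}\label{eq:T}
T+Q\ov P\ \text{ is real, where }\ T:=g\ov P-f\ov Q=-f\,\ov{(Q-hP)}.
\end{equation}
The function $T+Q\ov P$ is integrable, with spectrum in $[-d,\infty)$. The spectrum of a real function is symmetric, so $\spec T\subset[-d,d]$.

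Assume now that $h_1\ne h$. Since $f$ and $f+P$ are nonzero a.e., \eqref{eq:diff} and \eqref{eq:T} show that $T\not\equiv0$. If $P\equiv0$, then $f=-T/\ov Q$ is rational of degree at most $2d$. Suppose that $P\not\equiv0$, and consider
$$W:=PT/f=h|P|^2-P\ov Q.$$
This function is bounded and nonzero a.e. Its imaginary part is $D:=\im(\ov PQ)$, a trigonometric polynomial with spectrum in $[-d,d]$.

If $D\equiv0$, then $f\,\ov{PT}=|f|^2\ov W$ is real. Its spectrum lies in $[-2d,\infty)$, hence in $[-2d,2d]$, and $f$ is rational of degree at most $4d$.

If $D\not\equiv0$, we use the unimodular function
\begin{equation}\label{eq:Theta}
\frac{\ov W}{W}=1-\frac{2iD}{W}=1-\frac{2i\,z^dD}{z^dPT}\,f.
\end{equation}
Here $z^dD$ and $z^dPT$ are polynomials of degree at most $2d$ and $3d$. Let $b$ be the inner factor of $z^dPT$, so that $\deg b\le3d$. By \eqref{eq:Theta}, the function $\theta:=b\ov W/W$ is in the Smirnov class, and is therefore inner. Moreover,
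$$|\theta-b|=2|D|/|W|\ge2|D|/\|W\|_\infty.$$
Lemma \ref{lem:inner}, with $N=2d$, shows that $\theta$ is a finite Blaschke product of degree at most $5d$. Consequently,
$$f=\frac{z^dPT}{2i\,z^dD}\left(1-\frac\theta b\right)$$
is rational of degree at most $3d+8d=11d$. The claim is proved.

In view of our choice of $\nu$, every $h\in\V(f)$ thus has the form $\eta(z^\nu)$. The components of $fh$ in the decomposition \eqref{eq:dec} are $\eta f_s$, so these lie in $H^1$. Lemma \ref{lem:crit}(ii) now gives
\begin{equation}\label{eq:V}
\V(f)=\{\eta(z^\nu):\ \eta\in\mathcal R(J_\nu),\ \spec\bigl(f(z)\eta(z^\nu)\bigr)\cap\K=\emptyset\}.
\end{equation}

\smallskip{\it Step 2.} Suppose that $J_\nu$ is not a finite Blaschke product. Then $f$ is not rational, and $\nu=n$. The components $f_s$ with $s\ne r$ are polynomials divisible by $J_n$, so they are null. For each $\eta\in\mathcal R(J_n)$, the spectrum of $f(z)\eta(z^n)$ therefore lies in $r+n\Z_+$, and this set meets $\K$ in finitely many points. Thus \eqref{eq:V} imposes only finitely many linear conditions on $\eta$. By Lemma \ref{lem:rank}(ii), $\dim\V(f)=\infty$, and $f$ is not extreme.

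\smallskip{\it Step 3.} Suppose that $J_\nu$ is a finite Blaschke product with zeros $a_1,\dots,a_m$. We show that $\K$ may be replaced by $S$ in \eqref{eq:V}. Take $\eta=u/u_0\in\mathcal R(J_\nu)$ such that the coefficients of $g(z):=f(z)\eta(z^\nu)$ vanish on $S$, and define $Q$ by \eqref{eq:PQ}. Then
\begin{equation}\label{eq:Qhat}
\wh Q(k)=(\om^{k-r}-1)\,\wh g(k),
\end{equation}
so $\wh Q(k)=0$ for $d<k\le45d$.

The function $Q$ is rational of degree at most $44d$. Indeed, suppose first that $f$ is rational of degree at most $11d$. Then $\nu=1$, $m\le11d$, and $\prod_j(z-a_j)$ divides the numerator of $f$. Hence $\deg g\le11d+m\le22d$, which gives the bound. In the remaining case, $\nu=n$ and $Q=\eta(z^n)P$. Either $P\equiv0$, or some $f_s$ with $s\ne r$ is a non-null polynomial of degree at most $d/n$. In the latter event $mn\le d$, and $\deg Q\le2mn+d\le3d$.

Subtracting from $Q$ its Taylor polynomial of degree $d$, we get a rational function of degree at most $45d$ that vanishes at the origin to order greater than $45d$. Such a function is null. By \eqref{eq:Qhat} and \eqref{eq:prog}, $\wh g$ vanishes on all of $\K$, as required.

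Lemma \ref{lem:rank}(i) now yields
$$\dim\V(f)=2m+1-\rank\mathfrak M_S(f,J_\nu,\nu).$$
So $f$ is extreme if and only if (b) holds. Since the matrix has $2\,\#S$ rows, (b) implies $m\le\#S$. This proves Theorem \ref{thm:prog}.\qed

\begin{proof}[Proof of Corollary \ref{cor:one}]
Let $h\in\V(f)$, and keep the notation of Step 1, with $r=0$. Setting $c:=\om^k-1\ne0$, we have $P=c\wh f(k)z^k$ and $Q=c\wh g(k)z^k$.

We first check that $\wh g(k)=t\wh f(k)$ for some $t\in\R$. If $h_1=h$, this is clear from \eqref{eq:diff}. Otherwise $f$ is rational, and so is $h$ by Lemmas \ref{lem:crit}(ii) and \ref{lem:rank}(i). Both are then continuous on $\T$. The real function $h_1-h$ has mean zero, so it vanishes at some point, and we evaluate \eqref{eq:diff} there. After replacing $h$ by $h-t$, we may thus assume that $\wh g(k)=0$, that is, $Q\equiv0$.

If $\wh f(k)=0$, then $f=f_0(z^n)$, and \eqref{eq:diff} gives $h_1=h$. Hence $\V(f)$ consists of the functions $\eta(z^n)$ with $\eta\in L^\infty_\R$ and $\eta f_0\in H^1$. By the de Leeuw--Rudin theorem, $f$ is extreme exactly when $f_0$, or equivalently $f$, is outer.

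Now let $\wh f(k)\ne0$. Since $\V(f)$ is unaffected by scaling $f$, we take $\wh f(k)=1$. If $h\not\equiv0$, then \eqref{eq:T} says that $\ov c\,\ov z^kg$ is a non-null real function. Its spectrum is symmetric and lies in $n\Z-k$, so $n$ divides $2k$ and $c=-2$. Therefore $v:=\ov z^kg$ and $u:=\ov z^kf=v/h$ are real, with spectra in $[-k,k]$.

It remains to consider the case where $n$ divides $2k$ and $u$ is real. Then $n$ is even and $\kappa:=2k/n$ is odd. By the above, $f$ is non-extreme if and only if $v/u$ is bounded for some non-null real trigonometric polynomial $v$ with spectrum in $(n\Z-k)\cap[-k,k]$. (Such a ratio is nonconstant, as $\wh v(0)=0$ and $\wh u(0)=1$.) In the variable $x=z^{n/2}$, these $v$ are the real trigonometric polynomials of degree at most $\kappa$ with $v(-x)=-v(x)$. They form a space of dimension $\kappa+1$. Let $Z$ be the number of zeros of $u$ on the circle $|x|=1$, with multiplicities. Boundedness of $v/u$ amounts to $Z$ real linear conditions on $v$, so a non-null solution exists if $Z\le\kappa$. Since $u(x)+u(-x)=2$, no two zeros of $u$ are antipodal. Any solution $v$ thus has at least $2Z$ zeros, and must be null if $Z>\kappa$. Finally, in the variable $z$ the function $u$ has $nZ/2$ zeros, and $nZ/2\le k$ is equivalent to $Z\le\kappa$.
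\end{proof}

\section{Proof of Theorem \ref{thm:thin}}

Fix $p>2$ with $C:=c_p(E)<\infty$. The main point is that \emph{every $h\in\V(f)$ is rational}. We prove this in Steps 1--3 and deduce the theorem in Step 4.

Assume that $h\in\V(f)$ is not rational. Let $I$ be the inner factor of $f$, so that $G:=Ih\in H^\infty$. Define an operator $A:L^2\oplus L^2\to L^2$ by
$$Ax:=\gamma-h\ph,\qquad x=(\ph,\gamma).$$
For $\Gamma\subset\Z$, let $\mu(\Gamma)$ be the infimum of $\|Ax\|_2$ over the unit vectors $x$ whose two components have spectra in $\Gamma$, with $\mu(\emptyset)=\infty$. The quantity $\mu$ is translation invariant and does not increase when $\Gamma$ is enlarged. As $h$ is real, $\mu(-\Gamma)=\mu(\Gamma)$. The vector $(f,fh)$ shows that $\mu(E)=0$.

Call a nonempty set $\Gamma$ \emph{admissible} if $c_p(\Gamma)\le C$. Putting $1/q=1/2-1/p$, we have
\begin{equation}\label{eq:mult}
\|\psi\ph\|_2\le C\|\psi\|_q\|\ph\|_2
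\end{equation}
whenever $\psi\in L^q$ and $\ph\in L^2$ has spectrum in an admissible set. We write $\Pi_W$ for the orthogonal projection onto the functions with spectrum in $W\subset\Z$, and apply it to pairs componentwise.

\smallskip{\it Step 1. If $\Gamma$ is admissible and $\mu(\Gamma)=0$, then $\mu(\Gamma\setminus[-M,M])=0$ for every $M$.}

Take a sequence of unit vectors with spectra in $\Gamma$ whose images under $A$ tend to $0$. We may assume that it converges weakly to some $x=(\ph,\gamma)$. If $x=0$, the projections of these vectors onto the frequencies in $[-M,M]$ tend to $0$ in norm, and the assertion follows. So let $x\ne0$. Then $\gamma=h\ph$ and $\ph\not\equiv0$.

The Fourier coefficients of $x$ cannot decay exponentially in both directions. If they did, the bounded function $h=\gamma/\ph$ would be analytic near $\T$. By boundary uniqueness, $G/I$ would continue it meromorphically to $\D$, and by reflection $h$ would be rational. Replacing $x$ by $\ov x$ and $\Gamma$ by $-\Gamma$ if necessary, we may assume that the norms $s_k$ of the tails
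$$x_k=(\ph_k,\gamma_k):=\Pi_{[k,\infty)}x$$
do not decay exponentially as $k\to+\infty$. Then $s_k>0$, and
\begin{equation}\label{eq:slow}
\limsup_{k\to\infty}s_{k+L}/s_k=1\qquad\text{for every }L\ge1.
\end{equation}

Since $\ov Ih=\ov G$ and $Ax=0$, we have
$$\ov I\,Ax_k=\ov I\gamma_k-\ov G\ph_k=\ov G(\ph-\ph_k)-\ov I(\gamma-\gamma_k).$$
The last expression has spectrum in $(-\infty,k)$. Given $\eps>0$, choose analytic polynomials $I_0,G_0$ within $\eps$ of $I,G$ in $L^q$, and let $L\ge1$ bound their degrees. The function $y_k:=\ov I_0\gamma_{k+L}-\ov G_0\ph_{k+L}$ has spectrum in $[k,\infty)$, so it is orthogonal to $\ov I\,Ax_k$. Using \eqref{eq:mult}, we get
\begin{align*}
\|Ax_k\|_2&\le\|\ov I\,Ax_k-y_k\|_2
\le\|A(x_k-x_{k+L})\|_2+\|\ov I\,Ax_{k+L}-y_k\|_2\\
&\le\|A\|\,(s_k^2-s_{k+L}^2)^{1/2}+2C\eps s_k.
\end{align*}
By \eqref{eq:slow}, $\liminf_k\|Ax_k\|_2/s_k\le2C\eps$. Since $\eps$ is arbitrary, the assertion follows.

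\smallskip The next two steps adapt the argument of \cite{LS} to our setting.

\smallskip{\it Step 2. For each $\eps>0$ there is an $N$ with the following property: given any admissible $\Gamma$, some set $W$ of $N$ consecutive integers satisfies $\mu(\Gamma\cap W)\le\mu(\Gamma)+\eps$.}

Choose a trigonometric polynomial $\tau$ with $C\|h-\tau\|_q\le\eps/4$, and put $A_\tau x:=\gamma-\tau\ph$. By \eqref{eq:mult}, $\|Ax-A_\tau x\|_2\le\eps\|x\|/4$ for $x$ with spectrum in $\Gamma$. Choose $N$ so that $\sum_l|\wh\tau(l)|\sqrt{2|l|}\le\eps\sqrt N/4$. Let $x=(\ph,\gamma)$ be a unit vector with spectrum in $\Gamma$ and $\|Ax\|_2\le\mu(\Gamma)+\eps/4$.

Let $W$ run over all sets of $N$ consecutive integers. Each integer $k$ belongs to $N$ of them, and at most $2|l|$ of them contain exactly one of $k$ and $k+l$. Hence
$$\sum_W\|\Pi_Wx\|^2=N,\qquad\sum_W\|\Pi_W(z^l\ph)-z^l\Pi_W\ph\|_2^2\le2|l|.$$
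Comparing $A_\tau\Pi_Wx$ with $\Pi_WA_\tau x$ and using Minkowski's inequality, we obtain
$$\Bigl(\sum_W\|A_\tau\Pi_Wx\|_2^2\Bigr)^{1/2}
\le\sqrt N\left(\|A_\tau x\|_2+\frac\eps4\right)
\le\sqrt N\left(\mu(\Gamma)+\frac{3\eps}4\right).$$
So for some $W$ we have $\Pi_Wx\ne0$ and $\|A_\tau\Pi_Wx\|_2\le(\mu(\Gamma)+3\eps/4)\|\Pi_Wx\|$. Returning from $A_\tau$ to $A$ costs another $\eps/4$.

\smallskip{\it Step 3. If $\Gamma$ is admissible and $\mu(\Gamma)=0$, then $\mu(\Gamma')=0$ for some limit set $\Gamma'$ of $\Gamma$.}

Let $N_i$ be the number given by Step 2 for $\eps=2^{-i}$. Fix $j$. Starting from $\Gamma\setminus[-j,j]$, where $\mu$ vanishes by Step 1, apply Step 2 successively with $\eps=2^{-j},\dots,2^{-1}$. This produces nonempty sets
$$\Gamma\setminus[-j,j]\supset\Gamma_{j,j}\supset\Gamma_{j,j-1}\supset\dots\supset\Gamma_{j,1}$$
such that $\Gamma_{j,i}$ has diameter less than $N_i$ and $\mu(\Gamma_{j,i})\le2^{1-i}$. Pick $t_j\in\Gamma_{j,1}$; then $|t_j|>j$. Along a subsequence, $\Gamma-t_j$ converges to a limit set $\Gamma'$. For fixed $i$, the set $\Gamma_{j,i}-t_j$ lies in $(\Gamma-t_j)\cap[-N_i,N_i]$, and hence in $\Gamma'$ for large $j$ in the subsequence. Thus $\mu(\Gamma')\le2^{1-i}$ for all $i$, as claimed.

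The set $\Gamma'$ is nonempty, and it is admissible by Lemma \ref{lem:thin}(i). Starting with $\Gamma=E$, we can therefore repeat Step 3 indefinitely. But each repetition divides $c_p$ by at least $\rho$, while $c_p\ge1$. This contradiction shows that $h$ is rational.

\smallskip{\it Step 4.} Each $(L+1)$-block of $f$ is a finite sum of $L$-blocks, so $B_L$ divides $B_{L+1}$. To see that the $B_L$ stabilize, it suffices to bound their degrees. This is trivial if $f$ is a polynomial. Otherwise $\spec f$ has a finite nonempty limit set $\Delta$, by Lemma \ref{lem:thin}(ii). For each $L$, some $L$-block then has its spectrum in a translate of $\Delta$, and so has at most $\operatorname{diam}\Delta$ zeros other than the origin. Hence
$$\deg B_L\le\operatorname{diam}\Delta+\min\spec f.$$
Thus $B$ is well defined. It divides the inner factor of $f$, since the series of blocks converges to $f$ locally uniformly in $\D$.

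Let $h\in\V(f)$ and $g:=fh$. Write $h=R_1/R_2$, with polynomials $R_1,R_2$ of degree at most $M$, where $M\ge1$. Take $L$ as in Lemma \ref{lem:thin}(iii) for $E$ and $M$, and so large that $B_L=B$. The gap following any $L$-block of $f$ contains integers $k,\dots,k+M-1$ that all lie in $\K$. Comparing the terms of degree less than $k+M$ in the identity $R_2g=R_1f$, we find that
$$R_2\,\Pi_{[0,k)}g=R_1\,\Pi_{[0,k)}f.$$
Taking differences of such identities, we see that $h$ multiplies every $L$-block of $f$ into a polynomial with spectrum in $E$. By Lemma \ref{lem:crit}(ii), $h\in\mathcal R(B)$. Lemma \ref{lem:rank}(i) now gives
$$\dim\V(f)=2\deg B+1-\rank\mathfrak M_\K(f,B,1),$$
and the criterion follows.

Finally, suppose that the gaps of $E$ tend to infinity and $f$ is not a polynomial. With $h$ and $L$ as above, $\wh f(k)z^k$ is an $L$-block for every large $k\in\spec f$. Hence $k+\spec h\subset E$ for infinitely many $k\in E$, which forces $\spec h\subset\{0\}$. So $f$ is extreme.\qed

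\section{Proofs of Theorems \ref{thm:dich} and \ref{thm:any}}

Both proofs use Baire's theorem. For $l,j\ge1$, let $\mathcal N_{l,j}$ be the set of those $f\in\HK$ for which some $h\in\V(f)$ satisfies $\|h\|_\infty\le1$ and $|\wh h(l)|\ge1/j$. This set is closed, by weak-star compactness of the unit ball of $L^\infty$. The union of all the $\mathcal N_{l,j}$ is $\{f\in\HK:\V(f)\ne\R\}$.

\begin{proof}[Proof of Theorem \ref{thm:dich}]
In case (i), $E$ satisfies \eqref{eq:prog} and lies in $r+n\Z_+$. The inner factor of $f$ is then $z^rJ_n(z^n)$, and the assertion follows from Theorem \ref{thm:prog}. Assume now that we are in case (ii).

\smallskip{\it Step 1. The functions with $\V(f)=\R$ are dense in $\HK$.}

Consider the integers $l$ such that both $k+l$ and $k-l$ are in $E$ for all large $k\in E$. They form a subgroup $n\Z$, with $n\ge0$. If $n\ge1$, then $E$ is not contained in one residue class mod $n$, since otherwise we would be in case (i). In particular, $n\ne1$. Put $k_0:=\min E$ and, if $n\ge2$, put $\om:=e^{2\pi i/n}$.

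We claim that $\HK$ has a dense set of polynomials $P=z^{k_0}u$ such that
\begin{equation}\label{eq:generic}
u\ne0\text{ on }\T\quad\text{and, if }n\ge2,\quad|u(z)|+|u(\om z)|>0\text{ on }\ov\D.
\end{equation}
Indeed, polynomials are dense by Fej\'er's theorem. If $n\ge2$, a small change of one coefficient, with index in $E$ not congruent to $k_0$, ensures that $u(\om z)-u(z)\not\equiv0$. This difference has finitely many zeros and is unaffected when a constant is added to $u$. Since $u(\T)$ has zero area, adding a suitable small constant makes $u$ nonzero on $\T$ and, if $n\ge2$, at all those zeros. This gives \eqref{eq:generic}.

Fix such a $P$. Let $(l_i)_{i\ge1}$ be a sequence in which the positive integers outside $n\Z$, and only these, occur, each infinitely often. Put $\lambda_0:=\deg P$. By the definition of $n$, we can choose $\lambda_i\in E$ so that $\lambda_i\ge\lambda_{i-1}+i^2$ and at least one of $\lambda_i\pm l_i$ is not in $E$. Let
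$$f:=P+\eps\sum_{i\ge1}2^{-i}z^{\lambda_i},$$
with $\eps>0$ so small that \eqref{eq:generic} still holds for $u=z^{-k_0}f$.

Since $f$ is continuous on $\ov\D$ and zero-free on $\T$, its inner factor is a finite Blaschke product. By Lemmas \ref{lem:crit}(ii) and \ref{lem:rank}(i), any $h\in\V(f)$ is rational, so $\wh h(k)=O(e^{-c|k|})$ for some $c>0$. Fix a positive $l\notin n\Z$. For infinitely many $i$, with an appropriate sign,
$$0=\wh{fh}(\lambda_i\pm l)=\eps2^{-i}\,\wh h(\pm l)+O(e^{-ci^2}).$$
As $h$ is real, it follows that $\wh h(l)=\wh h(-l)=0$. If $n=0$, this means that $h$ is constant. If $n\ge2$, it means that $h(\om z)=h(z)$. Since $hu=z^{-k_0}fh\in H^1$, a pole $a\in\D$ of $h$ would then satisfy $u(a)=u(\om a)=0$, contrary to \eqref{eq:generic}. So $h$ is a real function in $H^\infty$, and is again constant.

\smallskip{\it Step 2.} By Step 1, each $\mathcal N_{l,j}$ is nowhere dense. For $0<t<1$, let $U_t$ be the set of non-null $f\in\HK$ that have a zero in $\{t<|z|<1\}$. It is open by Hurwitz's theorem. To see that it is dense, let $P\in\HK$ be a non-null polynomial, and let $\ph$ be a sum of $N$ distinct monomials $z^k$ with $k\in E$. Choose $a\in(t,1)$ with $\ph(a)\ge N/2$. Then $P-P(a)\ph/\ph(a)$ vanishes at $a$ and lies within $2\|P\|_\infty/\sqrt N$ of $P$ in $L^1$.

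By Baire's theorem, the functions that lie in all the $U_{1-1/j}$, $j\ge2$, and in none of the $\mathcal N_{l,j}$ are dense in $\HK$. Normalizing them, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
For any $\delta>0$, Lemma \ref{lem:thin}(iii) allows us to satisfy \eqref{eq:NL}, so only the second assertion needs proof. Put $\theta:=z^NI$ and $\K':=\K\cap(N+L,\infty)$, and define
$$R:H^\infty\to\ell^2(\K'),\qquad RF:=\bigl(\wh{\theta F}(k)\bigr)_{k\in\K'}.$$
By \eqref{eq:NL}, $\|R1\|<\delta$, and $\theta F\in\HK$ if and only if $RF=0$.

\smallskip{\it Step 1. There is a constant $C_1=C_1(\K)$ such that, if $\delta$ is small enough, every $y\in\ell^2(\K')$ equals $RF$ for some $F$ with $\|F\|_\infty\le C_1\|y\|$.}

For $\theta=1$ this is the classical Paley type interpolation theorem (cf.\ \cite{R}), and we follow the usual duality argument. Let $\ph$ be a polynomial with spectrum in $\K'$ and $\|\ph\|_2=1$. Since $\K$ is thin, $\int_\T|\ph|^{1/2}\ge c$ for some $c=c(\K)>0$. We have
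\begin{equation}\label{eq:dual}
\sup_{\|F\|_\infty\le1}|\langle RF,\wh\ph\,\rangle|
=\sup_{\|F\|_\infty\le1}\Bigl|\int_\T F\theta\ov\ph\Bigr|
=\inf_{v\in zH^1}\|\ov\theta\ph+\ov v\|_1.
\end{equation}
Put $\vartheta:=z^N\sum_{k\le L}\wh I(k)z^k$. Then $\|(\theta-\vartheta)\ph\|_1\le\delta$, so $\int_\T|\vartheta\ph|^{1/2}\ge c-\sqrt\delta$. Also, $\ov\vartheta\ph$ is an analytic polynomial, and hence is the Riesz projection of $\ov\vartheta\ph+\ov v$. By Kolmogorov's theorem \cite[Chapter III]{G}, there is an absolute constant $C_0$ with
$$\Bigl(\int_\T|\vartheta\ph|^{1/2}\Bigr)^2\le C_0\|\ov\vartheta\ph+\ov v\|_1.$$
For small $\delta$, the quantity \eqref{eq:dual} is therefore at least
$$(c-\sqrt\delta)^2/C_0-\delta\ge c^2/(2C_0)=:1/C_1.$$
The image under $R$ of the unit ball of $H^\infty$ is absolutely convex and weakly compact. By the Hahn--Banach theorem, it contains the ball of radius $1/C_1$, as claimed.

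\smallskip{\it Step 2.} We require also that $C_1\delta<1/2$. Let $Y:=\ker R$, a closed subspace of $H^\infty$. Step 1, applied to $y=R1$, shows that the relatively open set
$$U:=\{F\in Y:\|F-1\|_\infty<1/2\}$$
is nonempty. All its elements are outer. By Baire's theorem, it suffices to show that for each $l,j\ge1$ the relatively closed set $\{F\in U:\theta F\in\mathcal N_{l,j}\}$ has empty interior. Indeed, we then get an $F\in U$ with $\V(\theta F)=\R$, and $\theta F/\|\theta F\|_1$ is the desired extreme function.

Fix $l,j$ and $F\in U$. The infinite set $\K'$ has arbitrarily long gaps, so there are infinitely many $k\in\K'$ with $k>l$ and $k-l\notin\K$. Let $k\to\infty$ through these values. Write $\theta_k$ for the Fej\'er mean of $\theta$ of order $k-l$, and put $\Psi_k:=z^{k-l}\,\ov{\theta_k}$. This is an analytic polynomial with $\|\Psi_k\|_\infty\le1$, and
\begin{equation}\label{eq:approx}
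\|\theta\Psi_k-z^{k-l}\|_2=\|\theta_k-\theta\|_2\to0.
\end{equation}
As $k-l\notin\K$, it follows that $R\Psi_k\to0$. By Step 1, there are $\Phi_k\in Y$ with $\|\Phi_k-\Psi_k\|_\infty\to0$. For any sufficiently small $\eps>0$, the functions $F_k:=F+\eps\Phi_k$ lie in $U$, within $2\eps$ of $F$, once $k$ is large.

Let $h\in\V(\theta F_k)$ with $\|h\|_\infty\le1$. Since $F_k$ is outer, $G:=\theta h$ is in $H^\infty$. Since $h$ is real, $h=\theta\ov G$. Therefore
$$|\wh{\theta Fh}(k)|=|\langle\theta^2F,z^kG\rangle|\le\|\Pi_{[k,\infty)}(\theta^2F)\|_2\to0.$$
Combining this with \eqref{eq:approx}, we find that
$$0=\wh{\theta F_kh}(k)=\eps\,\wh h(l)+o(1),$$
uniformly in $h$. Hence $\theta F_k\notin\mathcal N_{l,j}$ for large $k$. So $F$ is not an interior point of the set in question, and the theorem is proved.
\end{proof}

\end{document}
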